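\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Uu}{\underline{U}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Local time in a multidimensional Brownian environment]{Almost sure localization and maximum local time in a fractional Brownian environment of any dimension}
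\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random walk on $\Z^d$ whose potential is a fractional Brownian field, for any $d\geq1$ and any Hurst index $H\in(0,1)$. We prove that its maximum local time satisfies $\liminf L^*(t)(\log\log\log t)/t=\kappa$ almost surely, with $0<\kappa<\infty$. So the triple logarithm found on the line by Dembo, Gantert, Peres and Shi and by Diel depends neither on the dimension nor on the correlations. We also determine how many balls of radius $(\log\log t)^\alpha$ are needed to contain almost all of the occupation measure at every large time. In all dimensions the answer is exactly $2+\lfloor1/(\alpha H)\rfloor$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\geq1$, $H\in(0,1)$ and $\beta>0$, and let $(V(x),\ x\in\R^d)$ be the centered Gaussian field with $V(0)=0$ and
$$E\big[(V(x)-V(y))^2\big]=\beta^2\|x-y\|_2^{2H}.$$
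For $H=1/2$ this is L\'evy's Brownian motion with $d$ parameters. The \emph{random walk in the environment $V$} is the continuous time Markov chain $(X_t,\ t\geq0)$ on $\Z^d$, started at $0$, with generator
$$\mathcal{L}f(x)=e^{V(x)}\sum_{y\sim x}e^{-(V(x)+V(y))/2}\big(f(y)-f(x)\big).$$
This is the lattice form of $e^V\mathrm{div}(e^{-V}\nabla)$. We shall see that $X$ is recurrent, so it does not explode.

When $d=1$ and $H=1/2$, $X$ is a version of Sinai's walk \cite{Sinai} and of Brox's diffusion \cite{Brox}. These processes move on the scale $(\log t)^2$, and Golosov \cite{Golosov} discovered that the walk stays at bounded distance from the bottom of a valley of the potential. Marinari, Parisi, Ruelle and Windey \cite{MPRW} argued that the logarithmic slowdown should occur in any dimension for a self-similar potential. Durrett \cite{Durrett} proved this, together with recurrence, for a class of reversible walks. For the corresponding diffusions, recurrence is due to Tanaka \cite{Tanaka} (see also \cite{KTT}), and Mathieu \cite{Mathieu1,Mathieu2} obtained limit theorems at the macroscopic scale.

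Our subject is the way the walk shares its time between sites. The local time, the occupation measure and the maximum local time are
$$L(t,x):=\int_0^t\un_{\{X_s=x\}}\ud s,\qquad \nu_t(A):=\sum_{x\in A}L(t,x),\qquad L^*(t):=\max_xL(t,x).$$
Write $\log_2=\log\log$ and $\log_3=\log\log\log$. These quantities are well understood on the line when the potential has independent increments. For Sinai's walk, $\limsup L^*(t)/t$ is a positive constant \cite{Revesz,Shi}, and the limit law of $L^*(t)/t$ is known for the walk \cite{GPS} and for the diffusion \cite{AndDie}. R\'ev\'esz \cite{Revesz} asked for the lower envelope of $L^*$. Dembo, Gantert, Peres and Shi \cite{DGPS} showed that it has order $t/\log_3t$, and that the walk spends almost all its time in two valleys. Diel \cite{Diel} obtained the same order for Brox's diffusion. He also proved that almost surely, for large $t$, four intervals of radius $(\log_2t)^{4+\epsilon}$ contain all of $\nu_t$ except a mass smaller than $t$ times any prescribed negative power of $\log t$. See \cite{And1,And2} for other results on the size of the concentration set.

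All these proofs rely on the order of the line and on the Markov property of the potential. The valleys are met one after the other, and each of them looks like a random walk or a Brownian motion conditioned to stay positive. Even for $d=1$, a description of fractional Brownian motion near its extremum is very recent (M\"onch \cite{Monch}, for $H<1/2$). To our knowledge, the almost sure behavior of $L^*$ and of $\nu_t$ was not known when $d\geq2$ or $H\neq1/2$. Our first result answers the question of R\'ev\'esz for all $d$ and $H$.

\begin{theorem}\label{thmax}
There is a constant $\kappa=\kappa(d,H,\beta)\in(0,\infty)$ such that, almost surely,
$$\limsup_{t\to\infty}\frac{L^*(t)}{t}=1\qquad\text{and}\qquad\liminf_{t\to\infty}\frac{L^*(t)\log_3t}{t}=\kappa .$$
\end{theorem}

The second result describes the localization exactly. Let $B(x,r)$ be the closed ball for the supremum norm $|\cdot|$, and let
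$$\cC(t,r):=\frac1t\max_{x}\nu_t\big(B(x,r)\big)$$
be the largest fraction of time spent in one ball of radius $r$.

\begin{theorem}\label{thloc}
Let $\alpha>0$.
\begin{enumerate}[(i)]
\item Let $0<\gamma<\min(\alpha H,2)$. Almost surely, for all large $t$, there is a union $I_t$ of at most $2+\lfloor1/(\alpha H-\gamma)\rfloor$ balls of radius $(\log_2t)^\alpha$ such that
$$\nu_t(\Z^d\setminus I_t)\leq t\exp\big(-\tfrac13(\log_2t)^\gamma\big).$$
\item Almost surely,
$$\liminf_{t\to\infty}\cC\big(t,(\log_2t)^\alpha\big)=\frac1{2+\lfloor1/(\alpha H)\rfloor}.$$
\end{enumerate}
\end{theorem}

Taking $\gamma$ small, we see that $2+\lfloor1/(\alpha H)\rfloor$ balls of radius $(\log_2t)^\alpha$ carry a fraction $1-o(1)$ of the time, and that fewer balls do not. This number does not depend on $d$. Two balls suffice if and only if $\alpha>1/H$. For $H=1/2$, $\alpha=4+\epsilon$ and $\gamma$ slightly larger than $1$, part (i) gives the radius and the precision of \cite{Diel} with two centers, in every dimension. There is one difference with \cite{Diel}: our balls lie in the deep valleys which the walk has visited. We do not know whether, for $d\geq2$, their centers can be chosen as functions of $V$ alone.

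Here is the heuristic picture, which for Theorem \ref{thmax} is that of \cite{DGPS}. By time $t$ the walk has gone through about $n=\log_2t$ scales of depth. The bottom of a valley is flat over $k$ sites with probability about $e^{-ck}$, so the flattest one has about $\log n$ sites. It has $k$ additional wells, as low as the main one and at distance $n^\alpha$ from it, with probability about $n^{-k\alpha H}$. This happens infinitely often if and only if $k\alpha H\leq1$. One more ball is needed while the walk moves on to the next valley.

Two arguments replace the one-dimensional tools. The first gives an exponential tail for the number of near-minimizers of the field, uniformly in the domain and in any added deterministic function (Proposition \ref{near}). We show that many near-minimizers at one scale force twice as many at a larger scale, except on an event of exponentially small probability. The second argument deals with the fact that we cannot tell which valleys the walk will choose. A union bound over all accessible valleys would lose a power of $n$, and with it the exact count. But a cheap modification turns a deep valley into a trap without changing the path that leads to it, and the walk can enter only one trap. This reduces the loss to a power of $\log n$ (Lemma \ref{visited}).

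Section \ref{sectec} collects the tools and Section \ref{secenv} studies the environment. In Section \ref{secloc} we show that at most two valleys matter at each time, and in Section \ref{secvis} we count their wells. Exceptional valleys are constructed in Section \ref{secexc}, and the two theorems are proved in Section \ref{secproof}.

\section{A representation of the environment and some technical estimates}\label{sectec}

We denote by $P$ the total probability and by $P^V$ the probability given $V$. The letters $C,c$ are positive constants which may change from line to line. They may depend on $d,H,\beta$ and on the other fixed parameters of a statement. The walk only depends on the increments of $V$, so we identify fields that differ by a constant. Almost surely, the values of $V$ on $\Z^d$ are distinct.

Let $W$ be a white noise on $\R^d\times(0,\infty)$; we call the second coordinate the \emph{scale}. Let $\psi\geq0$ be a nonzero smooth function on $\R^d$, radially nonincreasing and supported in the Euclidean unit ball. Put
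$$k_x(\zeta,r):=r^{H-(d+1)/2}\,\psi\big((x-\zeta)/r\big).$$
Then $\int(k_x-k_y)^2\ud\zeta=r^{2H-1}J(\|x-y\|_2/r)$ for a function $J$ with $J(u)\leq C\min(1,u^2)$. The integral over $r$ is a constant times $\|x-y\|_2^{2H}$. After multiplying $\psi$ by a constant, we can therefore take $V(x)=W(k_x-k_0)$.

A \emph{part} of $V$ is a field obtained by projecting the kernels on a closed subspace of $L^2$. Orthogonal subspaces give independent parts. For a bounded set $\cU$, the part generated by the noise in $\cU$ is taken to be $x\mapsto W(k_x\un_\cU)$, which has compact support. Projections reduce variances. So Dudley's bound and Gaussian concentration (see \cite{Bogachev}) give, for any part $V'$ and all $z,r,u$,
\begin{equation}\label{osc}
P\big(\osc_{B(z,r)}V'>ur^H\big)\leq Ce^{-cu^2},
\end{equation}
where $\osc$ is the maximum minus the minimum. If $V'$ only involves scales larger than $r$, its first and second derivatives have variances at most $Cr^{2H-2}$ and $Cr^{2H-4}$, and in the same way
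\begin{equation}\label{lip}
P\big(\Lip_{B(z,20r)}V'>ur^{H-1}\big)\leq Ce^{-cu^2}.
\end{equation}

Two kinds of parts will be used. First, let $\xi_{z,r}$ be the integral of $W$ over the \emph{block} $B(z,2r)\times(r/2,r]$, normalized to have variance $1$. Integrating $k_x$ over the block, we get
\begin{equation}\label{bump}
V=V'+h(r)\,\xi_{z,r}\,\chi_{z,r},\qquad h(r):=c_0r^H,
\end{equation}
where $c_0>0$ and $V'$ is independent of $\xi_{z,r}$. The \emph{bump} $\chi_{z,r}=\chi_{0,1}((\cdot-z)/r)$ is smooth, takes values in $[0,1]$, equals $1$ on $B(z,r)$ and vanishes when $|x-z|\geq3r$. It is nonincreasing in each $|x_j-z_j|$, because convolutions of symmetric unimodal functions on $\R$ are unimodal. Disjoint blocks give independent variables.

Second, let $Y_{z,\varrho}$ be the part generated by the noise in
$$\cU(z,\varrho):=B(z,2\varrho)\times(0,\varrho/8].$$
It vanishes outside $B(z,3\varrho)$.

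We need two more classical facts. \v{S}id\'ak's inequality \cite{Sidak} says that $P(|G_j|\leq a_j\text{ for all }j)\geq\prod_jP(|G_j|\leq a_j)$ for any centered Gaussian vector $(G_j)$. The Cameron--Martin formula implies that, for a centered Gaussian field $Y$ and a symmetric set $\cK$,
\begin{equation}\label{shift}
P(Y-g\in\cK)\geq e^{-\|g\|^2/2}P(Y\in\cK),
\end{equation}
where $\|g\|$ is the Cameron--Martin norm.

The next lemma is the source of our exponential estimates.

\begin{lemma}\label{iid}
Let $(G_j)$ be a finite family of independent Gaussian variables with variance $1$ and arbitrary means. Put $n(b):=\#\{j\,;\,G_j\leq\min G+b\}$. For each $K\geq1$ there is $c>0$, depending only on $K$, such that for all $k\geq1$,
$$P\big(n(1)\geq k,\ n(2)<Kk\big)\leq2e^{-ck}.$$
\end{lemma}
\begin{proof}
Let $S(s):=\#\{j\,;\,G_j\leq s\}$ and $\Psi(s):=E[S(s)]$. We may assume that there are at least $k$ variables, and choose $s$ with $\Psi(s)=k/4$. Chernoff's bound gives $P(S(s)\geq k)\leq(e/4)^k$. Outside this event, $n(1)\geq k$ implies $\min G>s-1$, and hence $n(2)\geq S(s+1)$.

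The normal distribution function satisfies $\Phi(u+1)/\Phi(u)\to\infty$ as $u\to-\infty$. So there is $C_K$ with $\Phi(u)\leq C_K\Phi(u-1)+\Phi(u+1)/(16K)$ for all $u$, and $\Psi$ satisfies the same inequality. Thus $\Psi(s-1)\geq k/(8C_K)$ or $\Psi(s+1)\geq2Kk$. In the first case, $P(\min G>s-1)\leq e^{-k/(8C_K)}$. In the second case, $P(S(s+1)<Kk)\leq e^{-Kk/4}$.
\end{proof}

Now fix $V$ and a finite box $\Lambda\subset\Z^d$, and suppress the jumps that leave $\Lambda$. The resulting walk is associated with the conductances $e^{-(V(x)+V(y))/2}$; see \cite{LyoPer} for electrical networks. Let $\Vb(x,y)$ be the minimum, over paths from $x$ to $y$ in $\Lambda$, of the maximum of $V$ along the path. The effective resistance satisfies
\begin{equation}\label{res}
\cR(x,y)\leq|\Lambda|\,e^{\Vb(x,y)}.
\end{equation}
For $S\subset\Lambda$, let $c(\partial S)$ be the total conductance of the edges from $S$ to $\Lambda\setminus S$. The following estimates are classical in nature; compare (i) with \cite{KKLV}.

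\begin{lemma}\label{network}
\begin{enumerate}[(i)]
\item For $x\neq y$, $\eta\in(0,1]$, $a>0$ and any starting point,
$$P^V\Big(\exists t,\ e^{V(x)}L(t,x)>(1+\eta)e^{V(y)}L(t,y)+a\cR(x,y)\Big)\leq2e^{-a\eta/2}.$$
\item Let $x,y\in S$. From $x$, the walk leaves $S$ before hitting $y$ with probability at most $\cR(x,y)c(\partial S)$. From $y$, it leaves $S$ before time $s$ with probability at most $se^{V(y)}c(\partial S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $f$ be harmonic outside $\{x,y\}$ with $f(x)=1+\eta$ and $f(y)=1$. Write $\cR=\cR(x,y)$. Then $\mathcal{L}f(x)=-\eta e^{V(x)}/\cR$ and $\mathcal{L}f(y)=\eta e^{V(y)}/\cR$. Hence
$$f(X_t)\exp\Big(\frac{\eta}{(1+\eta)\cR}\big(e^{V(x)}L(t,x)-(1+\eta)e^{V(y)}L(t,y)\big)\Big)$$
is a positive martingale. Since $1\leq f\leq2$, the maximal inequality gives the result.

(ii) The effective conductance between a site of $S$ and $\Lambda\setminus S$ is at most $c(\partial S)$. An excursion from $x$ reaches a given set with probability proportional to the effective conductance from $x$ to this set, which gives the first bound. The time spent at $y$ before leaving $S$ is exponential with rate at most $e^{V(y)}c(\partial S)$, which gives the second.
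\end{proof}

\section{Estimates on the environment}\label{secenv}

\subsection{The field near its minimum}
For an integer $r\geq1$, an \emph{$r$-cell} is a set $Q=z_Q+\{0,\dots,r-1\}^d$ with \emph{corner} $z_Q\in r\Z^d$. We call \emph{dyadic} the numbers $1,2,4,\dots$

In this subsection, $A$ is any nonempty subset of $B(z,\varrho)\cap\Z^d$, $f$ is any deterministic function on $A$, and
$$U:=f+Y_{z,\varrho},\qquad M:=\min_AU,\qquad Z:=\sum_{x\in A}e^{-(U(x)-M)/2}.$$
\emph{The constants do not depend on $z$, $\varrho$, $A$ or $f$.} In particular, the results apply to $V$ conditionally on the noise outside $\cU(z,\varrho)$.

For a cell $Q$ that meets $A$, write $\Uu(Q):=\min_{Q\cap A}U$. For dyadic $r$, let $N(r,b)$ be the number of $r$-cells with $\Uu(Q)\leq M+bh(r)$. Clearly
\begin{equation}\label{coarse}
N(r,b)\leq q^dN(qr,1)\quad\text{if $q$ is dyadic and }q^H\geq b.
\end{equation}

\begin{proposition}\label{near}
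\begin{enumerate}[(i)]
\item We have $E[e^{cN(r,1)}]\leq C$ for every dyadic $r$, and $E[e^{cZ}]\leq C$.
\item Let $a,r\geq1$ and let $k\geq0$ be an integer. The probability that $\{x\in A\,;\,U(x)\leq M+a\}$ contains $k+1$ points at mutual distances larger than $r$ is at most $C_k(ar^{-H})^k$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Fix a dyadic $q$ with $q^H\geq3$. We claim that for dyadic $r\leq\varrho/8$,
\begin{equation}\label{double}
P\big(N(r,1)\geq k,\ N(qr,1)<2k\big)\leq Ce^{-ck}.
\end{equation}
Divide the $r$-cells that meet $A$ into $7^d$ classes, according to their corners modulo $7r$. Within a class, the blocks of the variables $\xi_{z_Q,r}$ are disjoint and contained in $\cU(z,\varrho)$. Each bump equals $1$ on its own cell and $0$ on the others. So, given the rest of the noise, the variables $\Uu(Q)/h(r)$ of a class are as in Lemma \ref{iid}, which we apply with $K=2(7q)^d$.

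If $N(r,1)\geq k$, some class contains at least $k/7^d$ cells with $\Uu(Q)\leq M+h(r)$. Outside an event of probability $Ce^{-ck}$, this class then contains at least $2q^dk$ cells with $\Uu(Q)\leq M+3h(r)$. With \eqref{coarse}, this proves \eqref{double}.

For $r>\varrho/8$ we have $N(r,1)\leq18^d$. So if $N(r,1)\geq k>18^d$, the event in \eqref{double} occurs with $(q^jr,2^jk)$ in place of $(r,k)$, for some $j\geq0$ such that $q^jr\leq\varrho/8$. Summing over $j$ gives $P(N(r,1)\geq k)\leq Ce^{-ck}$. Finally,
$$Z\leq N(1,1)+\sum_{j\geq1}2^{jd}e^{-h(2^{j-1})/2}N(2^j,1).$$
The coefficients are summable, so the bound on $Z$ follows from Jensen's inequality.

(ii) We may assume $k\geq1$ and $32\leq r<2\varrho$. Let $r'\in(r/64,r/32]$ be dyadic and put $h=h(r')$. We may also assume $a\leq h$. Among $k+1$ points as in the statement, $k$ are at distance more than $r/2$ from the minimizer. So there are $r'$-cells $Q_0,\dots,Q_k$, whose corners are at mutual distances at least $7r'$, for which
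$$\mathcal{E}:=\big\{\Uu(Q_0)=M,\ \Uu(Q_j)\leq M+a\text{ for }1\leq j\leq k\big\}$$
occurs. Fix these cells and condition on everything except $\xi_j:=\xi_{z_{Q_j},r'}$, $1\leq j\leq k$. Then $\Uu(Q_0)$ is known, and $\mathcal{E}$ forces $\xi_j$ to lie in a known interval $I_j$ of length $a/h$. Let $I_j^+:=I_j+[-1,1]$. Comparing with the side of $I_j^+$ nearer to the origin, we see that $P(\xi_j\in I_j)\leq C(a/h)P(\xi_j\in I_j^+)$.

Suppose that $\mathcal{E}$ holds for some value of $(\xi_j)$. Any other value in $\prod I_j^+$ changes $U$ by at most $2h$, so that $\Uu(Q_j)\leq M+5h$ for $0\leq j\leq k$. Therefore
$$P(\mathcal{E})\leq(Ca/h)^k\,P\big(\Uu(Q_j)\leq M+5h\text{ for }0\leq j\leq k\big).$$
The sum of the last probabilities over the cells is at most $E[N(r',5)^{k+1}]$, which is bounded by (i) and \eqref{coarse}.
\end{proof}

We also need to know that the field is not unusually rough near its minimizer. Let $r\leq\varrho/8$ be dyadic and let $Q$ be an $r$-cell that meets $A$. Denote by $Y_Q$ the part generated by the noise in
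$$\cU_Q:=B(z_Q,4r)\times(0,r]\subset\cU(z,\varrho),$$
and by $\widehat Y_Q$ the part generated by the noise in $B(z_Q,4r)\times(r/2,r]$. Both vanish outside $B(z_Q,5r)$. Put
$$T_Q:=r^{-H}\sup|Y_Q|+r^{1-H}\Lip\widehat Y_Q .$$

\begin{lemma}\label{rough}
If $Q_r$ is the $r$-cell containing the minimizer of $U$, then $P(T_{Q_r}>u)\leq Ce^{-cu^2}$.
\end{lemma}
\begin{proof}
Let $m\geq1$ be an integer and $U_Q:=U-Y_Q$. If $Q_r=Q$ and $m-1\leq T_Q<m$, then
$$\mathcal{N}_Q:=\big\{\min_{Q\cap A}U_Q\leq\min_AU_Q+2mr^H\big\}$$
occurs. This event is independent of $T_Q$. By \eqref{osc} and \eqref{lip}, $T_Q$ has a Gaussian tail, and $T_Q\leq C$ with probability at least $1/2$. Hence $P(\mathcal{N}_Q)\leq2P(\Uu(Q)\leq M+Cmh(r))$. By Proposition \ref{near} and \eqref{coarse},
$$P(m-1\leq T_{Q_r}<m)\leq Ce^{-cm^2}E[N(r,Cm)]\leq Cm^{d/H}e^{-cm^2}.\qedhere$$
\end{proof}

\subsection{Walls and valleys}
The integer $n$, which is always large, will correspond to the times $t$ with $\lfloor\log_2t\rfloor=n$.

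\begin{lemma}\label{wall}
There is $C_1\geq1$ such that almost surely, for all large $n$, there is an integer $b\leq n^{C_1}e^{n/H}$ with $V\geq e^{n+2}$ on $\{|x|=b\}$. The same is true of $-V$.
\end{lemma}
\begin{proof}
Let $r_0$ be the least integer with $h(r_0)\geq e^{n+2}$, and $r_j:=4^jr_0$ for $j\in\Z$. For $1\leq j\leq m$, put $\xi_j:=\xi_{0,r_j}$ and
$$O_j:=h(r_j)^{-1}\osc_{B(0,3r_j)}\big(V-h(r_j)\xi_j\chi_{0,r_j}\big).$$
If $\xi_j\leq-O_j-1$, then $b=3r_j$ is suitable. The later bumps are constant on $B(0,3r_j)$, so $O_j$ is a function of the noise orthogonal to $\xi_j,\dots,\xi_m$.

By \eqref{osc}, the seminorm $O:=(\sum_jO_j^2)^{1/2}$ has mean at most $C\sqrt m$. To bound its Lipschitz constant, replace the noise by a function $g\in L^2$, and let $g_i$ be the restriction of $g$ to the scales in $(r_{i-1},r_i]$. On these scales $k_x-k_0$ has norm at most $Cr_i^H\min(1,|x|/r_i)$. Thus
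$$O_j(g)\leq C\sum_{i\in\Z}4^{-\min(H,1-H)|i-j|}\|g_i\|_2,$$
and $O(g)\leq C\|g\|_2$ by Young's inequality. Gaussian concentration now gives a constant $C'$ such that, with probability at least $1-e^{-m}$, at least half of the $O_j$ are smaller than $C'$.

Reveal the rest of the noise and then $\xi_1,\dots,\xi_m$ in turn. Each index with $O_j\leq C'$ is suitable with conditional probability at least $\Phi(-C'-1)$. So the probability that no index is suitable is at most $2e^{-cm}$. Take $m=\lceil2c^{-1}\log n\rceil$ and apply the Borel--Cantelli lemma. Finally, $-V$ has the same law as $V$.
\end{proof}

We use the following notation, and add an index $n$ when it is needed:
\begin{gather*}
\Lambda:=B(0,n^{C_1}e^{n/H})\cap\Z^d,\qquad \ell:=\log n,\qquad\Delta:=n^2,\\
\rho:=\big\lceil(e^n/\ell^2)^{1/H}\big\rceil,\qquad\sigma:=\big\lceil(e^n/\ell^5)^{1/H}\big\rceil .
\end{gather*}
Let $\cZ$ be the set of corners of the $\sigma$-cells that meet $\Lambda$, and let $z(x)$ be the corner of the $\sigma$-cell of $x$. Note that $|\Lambda|\leq e^{Cn}$, whereas $|\cZ|\leq n^C$. For $z\in\cZ$, let $A_z:=B(z,5\sigma)\cap\Lambda$ and let $y_z$ be the minimizer of $V$ on $A_z$. By Proposition \ref{near}(i) and the Borel--Cantelli lemma, almost surely for large $n$,
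\begin{equation}\label{width}
\max_{z\in\cZ}\sum_{x\in A_z}e^{-(V(x)-V(y_z))/2}\leq C\ell .
\end{equation}

For $x\in\Lambda$ and $u>0$, the \emph{valley} $\cV(x,u)$ is the connected component of $x$ in $\{x'\in\Lambda\,;\,V(x')<V(x)+u\}$. The \emph{depth} of $x$ is
$$D(x):=\min\big\{\Vb(x,x')-V(x)\ ;\ x'\in\Lambda,\ V(x')<V(x)\big\},$$
with $\min\emptyset=\infty$. Thus $D(x)\geq u$ if and only if $x$ is the lowest site of $\cV(x,u)$. Let $\Gamma_n$ be the event on which:
\begin{enumerate}[(G1)]
\item $|V(x)-V(x')|\leq n$ for all neighbors $x,x'\in\Lambda$;
\item $\osc_{B(x,20\rho)}V\leq e^n/10$ for all $x\in\Lambda$;
\item if two $\sigma$-cells have corners in $\cZ$ at distance at least $5\sigma$, the minima of $V$ on their intersections with $\Lambda$ differ by more than $\Delta$;
\item if $x\neq x'$ have depths in $[e^n/2,\infty)$, then $|D(x)-D(x')|>2\Delta$.
\end{enumerate}
Under (G2), if $y\neq y'$ have depths at least $u\geq e^n/2$, then
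\begin{equation}\label{disjoint}
B(y,20\rho)\cap\Lambda\subset\cV(y,u)\qquad\text{and}\qquad\cV(y,u)\cap\cV(y',u)=\emptyset .
\end{equation}
Indeed, if the valleys met, that of the higher site would contain the lower site.

We call a quantity \emph{negligible} if it is $O(n^{-p})$ for every $p$.

\begin{proposition}\label{good}
The probability that $\Gamma_n$ fails is negligible.
\end{proposition}
\begin{proof}
The failure of (G1) has probability at most $C|\Lambda|e^{-cn^2}$. By \eqref{osc}, that of (G2) has probability at most $n^Ce^{-c\ell^4}$. For a given pair of cells, (G3) fails with probability at most $C\Delta/h(\sigma)$, since $\xi_{z,\sigma}$ shifts the minimum on the cell with corner $z$ and leaves the other minimum unchanged.

Suppose that (G2) holds and that (G4) fails for $x,x'$. By \eqref{disjoint}, these sites are the minimizers of their $\sigma$-cells in $\Lambda$, and the corners $z,z'$ satisfy $|z-z'|\geq5\sigma$. Fix $z,z'$ and write $V=V_s:=V'-s\chi_{z,\sigma}$ as in \eqref{bump}. Given $V'$, the two minimizers $x,x'$ do not depend on $s$. Let $D_s$ be the depth for $V_s$, and let $s<s'$ be two values for which the situation above occurs.

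The function $V_s-V_s(x')$ is nonincreasing in $s$, so $D_{s'}(x')\leq D_s(x')$. The function $V_s-V_s(x)$ is nondecreasing in $s$. Hence a path from $x$ to a lower site for $V_{s'}$ also leads to a lower site for $V_s$, and it contains a site where $V_s-V_s(x)\geq D_s(x)$. By (G2) this site lies outside $B(z,3\sigma)$. Therefore $D_{s'}(x)\geq D_s(x)+s'-s$. It follows that $s'-s\leq4\Delta$. So the probability for this pair is again at most $C\Delta/h(\sigma)$, and there are at most $n^C$ pairs.
\end{proof}

\section{Asymptotics of the local time at all large times}\label{secloc}

Let $X^n$ be the walk on $\Lambda_n$ started at $0$. We couple it with $X$ until the boundary of $\Lambda_n$ is reached. With $b$ as in Lemma \ref{wall} and $S=\{|x|<b\}$, (G1) gives $c(\partial S)\leq2d|\Lambda|\exp(n-e^{n+2})$. This tends to $0$, so $X$ is recurrent. Moreover, Lemma \ref{network}(ii) and the Borel--Cantelli lemma show that almost surely, for large $n$,
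\begin{equation}\label{couple}
X_t=X^n_t\quad\text{for all }t\leq\exp(e^{n+1}).
\end{equation}

\begin{lemma}\label{quenched}
If $V\in\Gamma_n$, then with $P^V$-probability at least $1-e^{-n^2/3}$ the walk $X^n$ has the following two properties.
\begin{enumerate}[(i)]
\item For all $x,y\in\Lambda$ and $t\geq0$,
$$L(t,x)\leq(1+1/n)e^{V(y)-V(x)}L(t,y)+2n^3|\Lambda|e^{\Vb(x,y)-V(x)}.$$
\item For each integer $u\in[e^n/2,e^{n+2}]$, there is at most one site $y$ with $D(y)\geq u$ such that the walk enters $B(y,10\rho)$ before time $e^{u-\Delta/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use \eqref{res} and Lemma \ref{network}(i) with $\eta=1/n$ and $a=2n^3$.

For (ii), fix $y$ and $u$, and let $S=\cV(y,u)$. By (G1), $c(\partial S)\leq2d|\Lambda|e^{n-u-V(y)}$. By (G2), $\cR(x,y)\leq|\Lambda|\exp(V(y)+e^n/10)$ for $x\in B(y,10\rho)\cap\Lambda$. Apply Lemma \ref{network}(ii) at the first entrance in $B(y,10\rho)$. Except with probability $e^{Cn-\Delta/2}$, the walk reaches $y$ without leaving $S$ and then stays in $S$ for a time $e^{u-\Delta/2}$. Take a union bound over $y$ and $u$. By \eqref{disjoint}, once the walk has entered one of the balls in (ii), it cannot enter another before time $e^{u-\Delta/2}$.
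\end{proof}

Given $t$, take $n=\lfloor\log_2t\rfloor$ and put
$$\cY(t):=\{y\in\Lambda\ ;\ D(y)\geq\log t-\Delta,\ L(t,y)>0\}.$$
On $\Gamma_n$, each $y\in\cY(t)$ is equal to $y_{z(y)}$, by \eqref{disjoint}. Call a site $x$ \emph{heavy} at time $t$ if $L(t,x)>te^{-\Delta/2}$.

\begin{proposition}\label{two}
Almost surely, for all large $t$, the set $\cY(t)$ has at most two elements, and the sites which are not heavy have total local time at most $te^{-\Delta/3}$. Moreover, for each heavy site $x$ there is $y\in\cY(t)$ such that
$$x\in A_{z(y)},\qquad L(t,x)\leq4e^{V(y)-V(x)}L(t,y),\qquad V(x)<\min_{B(x,\rho)\cap\Lambda}V+\Delta .$$
\end{proposition}
\begin{proof}
Almost surely, $\Gamma_n$, \eqref{couple} and the two properties of Lemma \ref{quenched} hold for large $n$. Let $v=\log t$ and $w=v-\Delta$. By (G4), at most one site has depth in $[w,v+\Delta)$. By Lemma \ref{quenched}(ii) with $u=\lfloor v+\Delta\rfloor$, at most one site of depth at least $v+\Delta$ has been visited. This proves the first assertion. The second follows from $|\Lambda|\leq e^{Cn}$.

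Let $x$ be heavy. Put $x_0=x$ and let $x_{j+1}$ be the lowest site of $\cV(x_j,w)$. This sequence stops at a site $y$ with
$$D(y)\geq w,\qquad\Vb(x,y)<V(x)+w,\qquad V(y)\leq\min_{B(x,\rho)\cap\Lambda}V,$$
where the last inequality comes from (G2). The last term in Lemma \ref{quenched}(i) is at most $2n^3|\Lambda|te^{-\Delta}\leq L(t,x)/2$. So $L(t,x)\leq4e^{V(y)-V(x)}L(t,y)$. In particular $y\in\cY(t)$ and $V(x)<V(y)+\Delta$. The minima on the $\sigma$-cells of $x$ and $y$ then differ by less than $\Delta$, and (G3) gives $x\in A_{z(y)}$.
\end{proof}

We end with a zero--one law. For the local time on the line, see \cite{GanShi}.

\begin{lemma}\label{zeroone}
The upper and lower limits in Theorem \ref{thmax} and Theorem \ref{thloc}(ii) are almost surely equal to constants in $[0,\infty]$.
\end{lemma}
\begin{proof}
Shifting the path by a time $s$ changes each $\nu_t(A)$ by at most $s$, so these limits are invariant under time shifts. An irreducible recurrent chain has only constant bounded harmonic functions. Hence, given $V$, each limit is almost surely equal to a number that does not depend on the starting point. This number is then a translation invariant function of the increments of $V$ along the edges. These increments form a stationary Gaussian field whose covariances tend to $0$, and such a field is ergodic.
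\end{proof}

\section{The valleys visited by the walk}\label{secvis}

Fix $\alpha$ and $\gamma$ as in Theorem \ref{thloc}(i). For $z\in\cZ$, let $k(z)+1$ be the largest number of points of
\begin{equation}\label{bottom}
\{x\in A_z\ ;\ V(x)\leq V(y_z)+n^\gamma\}
\end{equation}
at mutual distances larger than $n^\alpha$. Put $p:=n^{\gamma-\alpha H}$. By Proposition \ref{near}(ii),
\begin{equation}\label{wells}
P\big(k(z)\geq k\ \big|\ \text{noise outside }\cU(z,5\sigma)\big)\leq C_kp^k .
\end{equation}
We show that almost the same bound holds for the deep valleys which the walk selects.

Let $\delta:=h(\rho)/\ell$, which has order $e^n/\ell^3$. Fix $v_0\in[e^n,e^{n+1}]$, and put $T:=e^{v_0+\delta}$ and $w:=v_0-\delta$. Let $\tau_z$ be the entrance time of $X^n$ in $B(z,4\rho)$.

\begin{lemma}\label{visited}
For each $z\in\cZ$, let $\cA_z\subset\{\tau_z\leq T\}$ be an event determined by the increments of $V$ outside $B(z,3\rho)$ and by the path of $X^n$ up to $\tau_z$. Then, for each fixed $k\geq0$,
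$$\sum_{z\in\cZ}P\big(\cA_z,\ D(y_z)\geq w,\ k(z)\geq k\big)\leq\ell^Cp^k\,P\Big(\bigcup_z\cA_z\Big)+\varepsilon_n,$$
where $\varepsilon_n$ is negligible, uniformly in $v_0$ and in the events.
\end{lemma}
\begin{proof}
Fix $z$ and put $\omega:=P^V(\cA_z)$. The jump rates before $\tau_z$ only involve sites outside $B(z,3\rho)$. So $\omega$ depends neither on $\xi:=\xi_{z,\rho}$ nor on the noise in $\cU(z,5\sigma)$. Let $Y:=Y_{z,5\sigma}$ and $V^\circ:=V-Y$. Since $\delta/\sigma^H$ has order $\ell^2$, the probability that $\sup|Y|>\delta/2$ is negligible.

\emph{Step 1: removing the fine structure.} Let $\cW$ be the event that there are $y\in A_z$ and a set $S$ with $B(z,3\rho)\cap\Lambda\subset S\subset\Lambda$ such that
$$V^\circ\geq V^\circ(y)-\delta\ \text{ on }S,\qquad V^\circ\geq V^\circ(y)+w-\delta\ \text{ at the neighbors of $S$ in }\Lambda\setminus S .$$
If (G2) holds, $D(y_z)\geq w$ and $\sup|Y|\leq\delta/2$, then $\cW$ occurs with $y=y_z$ and $S=\cV(y_z,w)$. The event $\cW$ depends only on $V^\circ$. So \eqref{wells} gives, up to a negligible term,
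$$P\big(\cA_z,\ D(y_z)\geq w,\ k(z)\geq k\big)\leq Cp^kE[\omega\un_\cW]\leq2Cp^kE\big[\omega\un_\cW\un_{\{\sup|Y|\leq\delta/2\}}\big].$$

\emph{Step 2: deepening the valley.} Let $\cT_z$ be the set of environments in which some site of $B(z,3\rho)\cap\Lambda$ has depth at least $v_0+2\delta$. Suppose that $\cW$ holds and $\sup|Y|\leq\delta/2$, and consider $V^\flat:=V-5\delta\chi_{z,\rho}$. We have $V^\flat(y)\leq V^\circ(y)-4\delta$, while $V^\flat=V^\circ$ outside $B(z,3\rho)$. So the minimizer of $V^\flat$ on $S$ lies in $B(z,3\rho)$. A path from it to a lower site must leave $S$, so its depth is at least $w+3\delta$. Thus $V^\flat\in\cT_z$.

Passing from $V$ to $V^\flat$ shifts $\xi$ by $-5/\ell$ and does not change $\omega$. The density of this shift is at most $e^{-5\xi/\ell}$, and the contribution of $\{\xi<-\ell\}$ is negligible. So the last expectation in Step 1 is at most $e^5P(\cA_z,\ V\in\cT_z)$ plus a negligible term.

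\emph{Step 3: there is only one trap.} Suppose that $\Gamma_n$ and the property of Lemma \ref{quenched}(ii) hold, and take $u=\lfloor v_0+2\delta\rfloor$, so that $e^{u-\Delta/2}>T$. Then all $z$ with $\tau_z\leq T$ and $V\in\cT_z$ are within distance $3\rho$ of one and the same site. There are at most $C(\rho/\sigma)^d\leq\ell^C$ such $z$. Hence $\sum_zP(\cA_z,\ V\in\cT_z)\leq\ell^CP(\bigcup_z\cA_z)$ up to a negligible term. Since $|\cZ|\leq n^C$, the sum of all the error terms is negligible.
\end{proof}

\begin{proposition}\label{count}
Almost surely, for all large $t$,
$$\sum_{y\in\cY(t)}k(z(y))\leq K:=\Big\lfloor\frac1{\alpha H-\gamma}\Big\rfloor .$$
\end{proposition}
\begin{proof}
Let $\mathcal{B}_z(k):=\{\tau_z\leq T,\ D(y_z)\geq w,\ k(z)\geq k\}$. Lemma \ref{visited} with $\cA_z=\{\tau_z\leq T\}$ gives
\begin{equation}\label{first}
P\Big(\bigcup_z\mathcal{B}_z(k)\Big)\leq\ell^Cp^k+\varepsilon_n .
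\end{equation}
Now let $k+k'=K+1$. Define $\cA_{z'}$ as the event that $\tau_{z'}\leq T$ and that, for some $z$ with $\tau_z\leq\tau_{z'}$, the event $\mathcal{B}_z(k)$ holds and $A_z\cup\cV(y_z,w)$ does not meet $B(z',4\rho)$. This can be checked from the path up to $\tau_{z'}$ and from the increments of $V$ on $A_z\cup\cV(y_z,w)$ and its neighbors, which lie outside $B(z',3\rho)$. So Lemma \ref{visited} applies, and with \eqref{first} it gives
\begin{equation}\label{second}
P\Big(\bigcup_{z'}\cA_{z'}\cap\mathcal{B}_{z'}(k')\Big)\leq\ell^Cp^{K+1}+\text{a negligible term}.
\end{equation}

Cover $[e^n,e^{n+1}]$ by at most $C\ell^3$ intervals $[v_0,v_0+\delta]$. Since $(K+1)(\alpha H-\gamma)>1$, the series $\sum_n\ell^Cp^{K+1}$ converges. So almost surely, for large $n$, neither the event in \eqref{first} with $k=K+1$ nor any of the events in \eqref{second} occurs for any of these intervals.

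Let $\log t\in[v_0,v_0+\delta]$. Each $y\in\cY(t)$ satisfies $\tau_{z(y)}\leq T$ and $D(y)\geq w$. Suppose that the sum in the statement exceeds $K$. If $\cY(t)$ has one element, the event in \eqref{first} occurs with $k=K+1$. If it has two, order them by their times $\tau_{z(y)}$. By \eqref{disjoint}, one of the events in \eqref{second} then occurs. Both cases are excluded.
\end{proof}

\section{Asymptotic behavior of $L$ at exceptional times}\label{secexc}

We build valleys that the walk cannot avoid, and give their bottoms a prescribed shape. For a large integer $i$, put
$$R:=32^i,\qquad\varrho:=R/8,\qquad z:=(R/2,0,\dots,0),\qquad A:=B(z,\varrho)\cap\Z^d .$$
Let $\cU_i:=\cU(z,\varrho)$ and $Y:=Y_{z,\varrho}$, which vanishes outside $\{R/8\leq|x|\leq R\}$. The sets $\cU_i$ are disjoint. Let $\cF_i$ be generated by the noise outside $\bigcup_{j>i}\cU_j$. Using \eqref{bump} twice, write
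$$V=V_0+Y-a_1\chi_{0,R}-a_2\chi_{z,\varrho/4},$$
where the four terms are independent and $a_1,a_2$ are centered Gaussian variables with standard deviations proportional to $R^H$. Let $\theta:=\Theta R^H$ for a large constant $\Theta$, and define
$$M_i:=\Big\{\osc_{B(0,3R)}V_0\leq\frac\theta2,\ \ \Lip_{B(z,3\varrho/2)}V_0\leq\frac\theta R,\ \ 20\theta\leq a_1\leq21\theta,\ \ 2\theta\leq a_2\leq3\theta\Big\}.$$
Then $M_i\in\cF_{i-1}$. On $B(z,3\varrho/2)$, the increments of $V_0$ only involve scales larger than $\varrho/8$. By \eqref{osc} and \eqref{lip}, we can fix $\Theta$ so that $P(M_i)\geq c_1>0$ and $P(\sup|Y|\leq\theta/8)\geq9/10$ for all $i$.

Suppose that $M_i$ holds and that $|Y|\leq\theta/4$ on $\Z^d$. Then $V_0+Y$ has oscillation at most $\theta$ on the sites of $B(0,3R)$, and:
\begin{enumerate}[(M1)]
\item the lowest site $y$ of $B(0,3R)$ lies in $B(z,3\varrho/4)$;
\item $V\geq19\theta$ at the sites with $|x|=3R$, and $V$ has oscillation at most $4\theta$ on the sites of $B(0,R)$;
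\item every site $x$ of $B(0,3R)$ is joined to $y$ by a path in $B(0,3R)$ on which $V\leq V(x)+4\theta$.
\end{enumerate}
For (M3), move the coordinates towards $0$, which does not decrease $\chi_{0,R}$, and then go to $y$ inside $B(0,R)$.

Let $G$ be the probability measure on $A$ proportional to $e^{-V}$. Fix $\eta\in(0,1/2)$ and $\alpha>0$, and put $k:=\lfloor1/(\alpha H)\rfloor$. We consider three shapes:
\begin{enumerate}[(a)]
\item $\max_xG(x)\geq1-\eta$;
\item $G(B(z,7\varrho/8))\geq1-\eta$, and every ball of radius $(12i)^\alpha$ has $G$-measure at most $(1+\eta)/(k+1)$;
\item $\max_xG(x)\leq C_2/\log i$, where $C_2$ is a large constant.
\end{enumerate}
Choose one of them. Let $E_i\in\cF_i$ be the event that $M_i$ holds, $|Y|\leq\theta/4$ on $\Z^d$, and $G$ has this shape.

\begin{proposition}\label{plant}
For each of the three shapes, $E_i$ occurs infinitely often with positive probability.
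\end{proposition}
\begin{proof}
The series $\sum_i\un_{M_i}/i$ diverges with probability at least $c_1$. Otherwise it would be bounded on an event $F$ with $P(F)>1-c_1$, although $\sum_iP(M_i\cap F)/i=\infty$. By L\'evy's conditional Borel--Cantelli lemma, it is enough to prove that for large $i$,
\begin{equation}\label{goal}
P(E_i\,|\,\cF_{i-1})\geq c/i\quad\text{on }M_i .
\end{equation}
We condition on $\cF_{i-1}$ and assume $M_i$. Then $V=f+Y$ on $A$ is a field $U$ as in Section \ref{secenv}, and $f$ has Lipschitz constant at most $CR^{H-1}$ on $B(z,3\varrho/2)$.

\emph{Choice of a place.} Let $S$ be dyadic and at most a fixed power of $i$. For an $S$-cell $Q$, put $U_Q:=U-Y_Q$ and $F_Q:=-\log\sum_{x\in A}e^{-U_Q(x)}$. Note that $F_Q\leq\min_AU_Q$. Call $Q$ \emph{favorable} if it meets $B(z,3\varrho/4)$, if $\sup|Y-Y_Q|\leq\theta/6$, and if
\begin{equation}\label{fav}
\Lip_{B(z_Q,2S)}U_Q\leq\lambda S^{H-1},\qquad U_Q(z_Q)\leq F_Q+\lambda S^H .
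\end{equation}
This does not depend on the noise in $\cU_Q$. We claim that, for a large constant $\lambda$ independent of $S$, a favorable cell exists with probability at least $1/2$.

By Lemma \ref{rough} and Proposition \ref{near}(i), there is a constant $\lambda_0$ such that, with probability at least $1/2$, we have $\sup|Y|\leq\theta/8$, $Z\leq\lambda_0$ and
$$T_{Q_r}\leq\lambda_0(r/S)^{(1-H)/2}\quad\text{for all dyadic }r\in[S,\varrho/8].$$
On this event take $Q=Q_S$. It meets $B(z,3\varrho/4)$ by (M1), and $\sup|Y_Q|\leq\lambda_0S^H=o(\theta)$. On $B(z_Q,2S)$ we have $U_Q=f+\sum_r\widehat Y_{Q_r}$, where the sum is over dyadic $r\in[2S,\varrho/8]$. Adding the Lipschitz constants gives the first bound in \eqref{fav}. It follows that $U_Q(z_Q)\leq M+CS^H$, while $F_Q\geq M-\log\lambda_0-\lambda_0S^H$. This proves the claim.

For a favorable $Q$, we now condition on the noise outside $\cU_Q$. For each shape we choose $S$ and construct an event of conditional probability at least $c/i$ on which $G$ has this shape and $|Y_Q|\leq CS^H\log(2S)$ on $\Z^d$. This event is then contained in $E_i$. Moreover, on this event $B(z_Q,5S)$ will have $G$-measure larger than $1/2$ in cases (a) and (b), and will contain the minimizer in case (c). So only a bounded number of these events can occur together, and summing over $Q$ gives \eqref{goal}.

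\emph{Shape (a).} Take $S=1$ and write $Y_Q=Y'+h(1/4)\xi\chi_{z_Q,1/4}$. This bump affects only the site $z_Q$. We may assume that $\lambda$ is so large that $\sup|Y'|\leq\lambda$ with probability at least $1/2$. If in addition $\xi\in[-b-1,-b]$ for a large constant $b$, then $G(z_Q)\geq1-\eta$ by \eqref{fav}. This has probability at least $c$.

\emph{Shape (b).} Let $S$ be the least dyadic number with $q:=\lfloor S/(20k+20)\rfloor\geq(12i)^\alpha$. For $0\leq j\leq k$, put $z_j:=z_Q+(10jq,0,\dots,0)$. With $h=h(q)$, write
$$Y_Q=Y'+h\sum_{j=0}^k\xi_j\chi_{z_j,q}.$$
Require $\sup|Y'|\leq\lambda S^H$, which has probability at least $1/2$, and condition on $Y'$. The quantity $m_j:=-\log\sum_{x\in B(z_j,3q)}e^{-U(x)}$ is an $h$-Lipschitz function of $\xi_j$ alone. By \eqref{fav},
$$F_Q-\lambda S^H-h|\xi_j|\leq m_j\leq F_Q+3\lambda S^H+h\xi_j .$$
Let $b:=5\lambda S^H/h$, which is bounded, and require $\xi_0\in[-b-1,-b]$. Then $m_0\leq F_Q-2\lambda S^H$. For $j\geq1$ we have $m_j>m_0$ when $\xi_j=0$, and $m_j<m_0$ when $\xi_j=-2b-1$. Hence $|m_j-m_0|\leq\eta/3$ on an interval of values of $\xi_j$ that has length $2\eta/(3h)$ and lies at bounded distance from $0$. These inequalities hold for all $j$ with probability at least
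$$ch^{-k}\geq ci^{-k\alpha H}\geq c/i .$$
On this event each $B(z_j,3q)$ has $G$-measure at most $e^{2\eta/3}/(k+1)$, and the rest of $A$ has $G$-measure at most $e^{-\lambda S^H}$. A ball of radius $q$ meets at most one of the $B(z_j,3q)$. This gives (b).

\emph{Shape (c).} To simplify the notation, translate $z_Q$ to $0$. Let $s$ be the largest dyadic number with $s^d\leq\epsilon\log i$, where $\epsilon>0$ is small. Let $S$ be the least dyadic number with $3s\lambda S^{H-1}\leq1$, so that $s\leq S\leq Cs^{1/(1-H)}$. Put
$$g:=-\log S\sum_{r\text{ dyadic},\ s\leq r\leq S}h(r)\chi_{0,r}.$$
The blocks of these bumps are disjoint subsets of $\cU_Q$, so $\|g\|^2\leq C(\log S)^3\leq s^d$. Let $\cK$ be the symmetric set of functions $\phi$ on $B(0,5S)\cap\Z^d$ such that
\begin{gather*}
|\phi(0)|\leq(\log S)^{3/4}S^H,\qquad|\phi(x)-\phi(0)|\leq(\log S)^{3/4}|x|^H\ \text{ for all }x,\\
|\phi(x)-\phi(0)|\leq1\ \text{ for }|x|\leq3s .
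\end{gather*}
For $|x|\leq3s$, let $x_j$ be obtained by rounding the coordinates of $x$ towards $0$ to multiples of $2^j$. The last condition holds as soon as $|\phi(x_j)-\phi(x_{j+1})|\leq2^{-j-1}$ for all such $x$ and all $j$ with $2^j\leq3s$. At level $j$ there are at most $C(s/2^j)^d$ distinct constraints, and $Y_Q$ satisfies each with probability at least $c4^{-j}$. Each of the $O(S^d)$ other constraints fails with probability at most $C\exp(-c(\log S)^{3/2})$. By \v{S}id\'ak's inequality and \eqref{shift},
$$P(Y_Q-g\in\cK)\geq c\exp\Big(-Cs^d\sum_{j\geq0}(j+1)2^{-jd}\Big)\geq c/i,$$
provided $\epsilon$ is small enough.

Suppose that $Y_Q-g\in\cK$. The function $g$ is minimal and constant on $B(0,s)$, and $|U_Q-U_Q(0)|\leq1$ on $B(0,3s)$. So $U\leq U(0)+2$ on $B(0,s)$ and $U\geq U(0)-2$ on $B(0,3s)$. If $3s<|x|\leq5S$, one of the scales $r$ in $g$ satisfies $3r\leq|x|<6r$, and thus $g(x)-g(0)\geq c|x|^H\log S$. Also $U_Q(x)-U_Q(0)\geq-2\lambda|x|^H$ by \eqref{fav}. Hence $U(x)>U(0)$. Finally, if $x\in A$ and $|x|>5S$, then
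$$U(x)=U_Q(x)\geq U_Q(0)-\lambda S^H>U_Q(0)-h(S)\log S+(\log S)^{3/4}S^H\geq U(0).$$
So the minimizer lies in $B(0,3s)$, and $\max_xG(x)\leq e^4s^{-d}\leq C_2/\log i$.
\end{proof}

It remains to see that the walk reproduces $G$. Put $t_i:=e^{10\theta}$, $n:=\lfloor\log_2t_i\rfloor$ and $t_i':=\exp(e^{3n})$. For large $i$ we have $ci\leq n\leq4i$.

\begin{proposition}\label{follow}
Almost surely, for all large $i$ such that $E_i$ occurs,
$$\nu_{t_i}(\Z^d\setminus A)\leq t_i/n,\qquad\nu_{t_i'}(A)\leq t_i'/n,$$
and for all $t\in[t_i,t_i']$,
$$\sum_{x\in A}\big|L(t,x)-\nu_t(A)G(x)\big|\leq3t/n .$$
\end{proposition}
\begin{proof}
Note that $R$ has order $e^{n/H}$, so $B(0,3R)\cap\Z^d\subset\Lambda_n$ and $\sigma_n=o(\varrho)$. By (M2), (G1) and Lemma \ref{network}(ii), the walk reaches $\{|x|=3R\}$ before $t_i$ with $P^V$-probability at most $e^{-8\theta}$, which is summable in $i$. By (M3), the sites of $B(0,3R)$ other than $y$ have depth at most $4\theta$. So $\cY(t_i)\subset\{y\}$ for large $i$. The first bound follows from (M1) and Proposition \ref{two}.

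By Lemma \ref{wall}, there is a site $x_*\in\Lambda_{2n}$ with $V(x_*)\leq-e^{2n}$. Every $x\in A$ satisfies $|x-x_*|\leq\rho_{3n}$ and $V(x)\geq-4\theta>V(x_*)+\Delta_{3n}$. By Proposition \ref{two}, no site of $A$ is heavy at time $t_i'$. This gives the second bound.

Let $t\in[t_i,t_i']$. For $x,x'\in A$, (M2) gives $\Vb(x,x')-V(x)\leq4\theta$. By \eqref{couple} and Lemma \ref{quenched}(i), used with the index $\lfloor\log_2t\rfloor\in[n,3n]$,
$$L(t,x)\leq(1+1/n)e^{V(x')-V(x)}L(t,x')+e^{5\theta}.$$
Multiply by $G(x')$ and sum over $x'\in A$ to get $L(t,x)\leq(1+1/n)\nu_t(A)G(x)+e^{5\theta}$. The measures $L(t,\cdot)$ and $\nu_t(A)G$ have the same mass on $A$. So the sum in the statement is at most $2t/n+2|A|e^{5\theta}\leq3t/n$.
\end{proof}

\section{Proof of Theorems \ref{thmax} and \ref{thloc}}\label{secproof}

\subsection{The maximum local time}
By Proposition \ref{two} and \eqref{width}, almost surely for large $t$,
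$$t(1-e^{-\Delta/3})\leq4L^*(t)\sum_{y\in\cY(t)}\ \sum_{x\in A_{z(y)}}e^{V(y)-V(x)}\leq CL^*(t)\log_3t .$$
So the constant $\kappa$ given by Lemma \ref{zeroone} is positive.

Apply Propositions \ref{plant} and \ref{follow} with shape (c). With positive probability, $L^*(t_i)\leq t_i(C_2/\log i+3/n)$ for infinitely many $i$. Since $\log_3t_i\sim\log i$, we get $\kappa\leq C_2$.

With shape (a), we obtain $\limsup L^*(t)/t\geq1-\eta$ with positive probability, and hence almost surely by Lemma \ref{zeroone}. As $\eta$ is arbitrary, Theorem \ref{thmax} is proved. \qed

\subsection{The number of balls}
Let $n=\lfloor\log_2t\rfloor$. By the definition of $k(z)$, the set \eqref{bottom} is covered by $k(z)+1$ balls of radius $n^\alpha\leq(\log_2t)^\alpha$. Let $I_t$ be the union of the balls of radius $(\log_2t)^\alpha$ with the same centers, for $z=z(y)$ and $y\in\cY(t)$. By Propositions \ref{two} and \ref{count}, there are at most $2+K$ of them. By Proposition \ref{two} and \eqref{width},
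$$\nu_t(\Z^d\setminus I_t)\leq te^{-\Delta/3}+4te^{-n^\gamma/2}\sum_{y\in\cY(t)}\ \sum_{x\in A_{z(y)}}e^{-(V(x)-V(y))/2}\leq te^{-n^2/3}+C\ell\,te^{-n^\gamma/2}.$$
Since $\gamma<2$, this proves part (i).

Put $k=\lfloor1/(\alpha H)\rfloor$. For small $\gamma$ we have $K=k$, so the lower limit in (ii) is at least $1/(k+2)$.

For the opposite inequality, use shape (b) and let $i$ be a large index for which $E_i$ occurs. By Proposition \ref{follow} and continuity, there is $t\in[t_i,t_i']$ with
$$\nu_t(A)=\frac{k+1}{k+2}\,t .$$
Let $B$ be a ball of radius $(\log_2t)^\alpha\leq(12i)^\alpha$. If $B$ meets $B(z,7\varrho/8)$, all its sites are in $A$, and
$$\frac{\nu_t(B)}t\leq\frac{k+1}{k+2}\,G(B)+\frac3n\leq\frac{1+\eta}{k+2}+\frac3n .$$
If it does not, then $G(B)\leq\eta$, and
$$\frac{\nu_t(B)}t\leq\frac{\nu_t(\Z^d\setminus A)}t+\eta+\frac3n=\frac1{k+2}+\eta+\frac3n .$$
By Proposition \ref{plant}, the lower limit in (ii) is at most $1/(k+2)+\eta$ with positive probability. By Lemma \ref{zeroone} this holds almost surely. Letting $\eta$ tend to $0$ completes the proof of Theorem \ref{thloc}. \qed

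\end{document}
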